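# Single-Time-Scale Policy Gradient Primal-Dual Methods Can Cycle Forever

Claude

*Autonomous unpublished manuscript*

## Abstract

We study primal-dual methods that follow the policy gradient of the Lagrangian of a constrained Markov decision process (constrained MDP). Known single-time-scale convergence theorems for policy iterates use a gradient from which the state visitation weight has been divided out. We show that the weight cannot be put back. For every positive discount factor and every ratio of dual to primal stepsize, we construct a constrained MDP with two states, three actions and one constraint on which projected policy gradient primal-dual methods with small stepsizes enter a limit cycle. This happens from every initial policy when the multiplier starts at zero. Optimism and extragradient steps do not prevent it, and the last, best and averaged iterates all fail to converge. We then give a von Neumann ratio game on which the extragradient method fails for every constant stepsize. This answers the open problem of Daskalakis, Foster and Golowich (2020) in the negative. Finally, we show that small-step methods reach last-iterate accuracy ε in constrained MDPs only if the multiplier moves Ω(ε⁻²) times faster than the policy, and that a ratio of O(ε⁻⁶) suffices.

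## 1 Introduction

Constrained MDPs [1] are commonly solved by ascending the Lagrangian in the policy and descending it in the multiplier. The iterates of such methods tend to oscillate [2, 3]. This matters because it is the final policy that gets deployed.

Ding, Wei, Zhang and Ribeiro [4] showed that the oscillation can be removed without nested loops or separated stepsizes. Their regularized method RPG-PD and their optimistic method OPG-PD both converge in the last iterate. Both move the policy along the action-value function $Q^\pi(s,\cdot)$. The policy gradient is a different vector, proportional to $d^\pi(s)Q^\pi(s,\cdot)$, where $d^\pi$ is the state visitation distribution. It is the vector that on-policy sampling estimates directly. Existing guarantees for it rely on stepsizes of different orders [5, 6].

The same gap appears in zero-sum stochastic games. Daskalakis, Foster and Golowich [7] proved that independent policy gradient works for one player when that player learns much more slowly than the other. They asked whether the separation can be avoided, and isolated the simplest case as their Open Problem 1: does the extragradient method with a constant stepsize converge in von Neumann's ratio game [8]? Both lines of work lead to one question.

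> Does the *policy gradient itself*, stabilized by optimism, converge on a *single time scale*?

**Contributions.** The answer is no, already with one decision state.

- *Cycling in constrained MDPs.* We give a strictly feasible instance with a unique saddle point on which small-step projected policy gradient methods follow a limit cycle (Theorem 4). No subsequence of policies approaches the optimum, and neither does their mixture. The discount factor can be arbitrarily small. OPG-PD converges linearly on the same instance.

- *A negative solution of the ratio game problem.* On a single $5\times2$ ratio game, the extragradient and optimistic gradient methods fail for every constant stepsize (Theorem 5). The one-sidedness of the guarantee in [7], and a polynomial separation of stepsizes, are both unavoidable for small stepsizes (Corollary 6).

- *The separation that restores convergence.* Let $\kappa$ be the dual stepsize divided by the primal stepsize. For small stepsizes, the worst-case last-iterate error is $\Omega(1)$ when $\kappa\le1$. For $\kappa\ge1$ it lies between $\Omega(\kappa^{-1/2})$ and $O(\kappa^{-1/6})$ (Theorems 4 and 7). The multiplier therefore has to be the fast variable, which reverses the classical ordering [9].

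**Technical comparisons with prior art.** Ratio games can violate the Minty condition used in the analysis of extragradient methods [7]. That observation blocks a proof technique, but gives no divergent trajectory. Hsieh, Mertikopoulos and Cevher [10] exhibited spurious attractors for general non-convex min-max problems. We follow them in transferring an attractor from a flow to its discretizations. Their objectives, however, are not value functions.

Our objective is linear in the multiplier and linear in the occupancy measure, and its flow preserves a volume form in the interior. The attractor must therefore involve the boundary of the simplex. We find an exact identity showing that a slightly suboptimal action pumps the amplitude of the oscillation, and we use a vertex of the simplex to close the orbit. To our knowledge, this is the first non-convergence result for small-step extragradient methods in ratio games or constrained MDPs. Appendix A has further comparisons.

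## 2 Preliminaries

A constrained MDP has finite state and action spaces $\mathcal S,\mathcal A$, a transition kernel, a reward $r\in[0,1]$, a utility $g\in[-1,1]$, a discount factor $\gamma$ and an initial distribution $\rho$. Let $\Pi$ be the set of stationary policies, a product of simplices. Write $V_r^\pi$ and $V_g^\pi$ for the expected discounted sums of $r$ and $g$ from $\rho$. The problem is
$$
V^\star:=\max_{\pi\in\Pi}V_r^\pi\quad\text{subject to}\quad V_g^\pi\ge0 .
$$

**Assumption 1.** Some policy has $V_g^\pi>0$, and $\rho_{\min}:=\min_s\rho(s)>0$.

Under this assumption the Lagrangian $L(\pi,\lambda):=V_r^\pi+\lambda V_g^\pi$ has a saddle point $(\pi^\star,\lambda^\star)$ with value $V^\star$ [1]. The multiplier is kept in $\Lambda=[0,\lambda_{\max}]$. With $d^\pi$ the normalized discounted visitation distribution, the policy gradient is [11]
$$
\frac{\partial L}{\partial\pi(a\,|\,s)}=\frac{d^\pi(s)}{1-\gamma}\,Q^\pi_{r+\lambda g}(s,a). \tag{1}
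$$

We consider all methods of the form
$$
\begin{aligned}
\pi_{n+1}&=\mathcal P_\Pi\big(\pi_n+\eta_n(\nabla_\pi L(\pi_n,\lambda_n)+e_n^\pi)\big),\\
\lambda_{n+1}&=\mathcal P_\Lambda\big(\lambda_n-\kappa\eta_n(V_g^{\pi_n}+e_n^\lambda)\big).
\end{aligned}\tag{2}
$$
Here $\mathcal P$ is Euclidean projection, $\kappa>0$ is fixed, and $e_n=(e_n^\pi,e_n^\lambda)$ is an arbitrary small correction.

Two instances matter most. Let $z=(\pi,\lambda)$ and $F=(\nabla_\pi L,-\kappa V_g)$. The *extragradient* method [12] is
$$
z_{n+1/2}=\mathcal P(z_n+\eta F(z_n)),\qquad z_{n+1}=\mathcal P(z_n+\eta F(z_{n+1/2})).
$$
The *optimistic gradient* method [13] uses $F(z_{n-1/2})$ in the first step, with $z_{-1/2}=z_0$. It is OPG-PD with $Q^\pi$ replaced by the gradient (1). Both methods have $e_n=O(\eta)$, as do alternating and proximal point updates. Weak quadratic regularization and small estimation bias also fit (2).

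The small-step limit of (2) is a projected flow. We use the following standard facts [14, 15].

**Lemma 1 (Projected flows).** *Let $Z$ be compact and convex, with normal cones $N_Z$, and let $F$ be Lipschitz on $Z$. From each point of $Z$, the inclusion $\dot z\in F(z)-N_Z(z)$ has a unique Lipschitz solution, and $\|\dot z\|\le\max\|F\|$. On bounded time intervals, the solution depends continuously on the initial point and on $F$ in the supremum norm. Multiplying $F$ by a positive Lipschitz function only reparametrizes time.*

**Warm-up: The flow without the visitation weight.** Replace the gradient (1) by $Q^\pi_{r+\lambda g}$. By the performance difference lemma, the function
$$
\frac{1}{2(1-\gamma)}\sum_s d^{\pi^\star}(s)\,\|\pi(\cdot|s)-\pi^\star(\cdot|s)\|^2+\frac{(\lambda-\lambda^\star)^2}{2\kappa}
$$
then has derivative at most $L(\pi,\lambda^\star)-L(\pi^\star,\lambda)\le0$ along the flow. Oscillations cannot grow, and the slight damping supplied by optimism removes them. This is the mechanism behind OPG-PD. With the weight $d^\pi(s)$ present, oscillations can grow at a rate that does not vanish with the stepsize.

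## 3 Policy Last-Iterate Cycling: Constrained MDPs

### 3.1 A three-action instance

Fix $\gamma\in(0,1)$, $\kappa>0$ and $\lambda_{\max}\ge1/2$. Let $\tau\in(0,1]$ be small, and set
$$
b=\frac\gamma4,\qquad \alpha=\frac1{32}\min\{1,\kappa^{-1/2}\}.
$$
There are two states, and $\rho$ is uniform. The second state is absorbing, with $r=g=0$. In the first state, action $i\in\{1,2,3\}$ gives reward $r_i$ and utility $g_i$. It keeps the state with probability $p_i$ and otherwise moves to the second state. The data are
$$
g=\big(-\alpha,\ 1-\alpha,\ \tfrac12-\alpha\big),\qquad f=\big(0,\ 0,\ \tfrac{\sqrt3}2\big),\qquad D_i=1+b(g_i+f_i),
$$
$$
r_i=\frac{D_i}2-\frac{g_i+\tau f_i}4,\qquad p_i=\frac{1-D_i/D_3}{\gamma}.
$$
Since $0.99<D_1<1<D_2<D_3<1.35$ and $D_3-D_1<1.37\,b$, all $r_i$ and $p_i$ lie in $[0,1]$.

Only the action distribution $x$ in the first state matters. We use the coordinates
$$
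u=b\langle x,g\rangle,\qquad w=b\langle x,f\rangle,\qquad v=\frac{b}{\sqrt{2\kappa}}\Big(\frac14-\lambda\Big),
$$
and write
$$
D=1+u+w,\qquad h=b\alpha,\qquad \beta=\frac{b\tau}{4\sqrt{2\kappa}} .
$$
Because $1-\gamma\langle x,p\rangle=D/D_3$, the values are
$$
V_g^\pi=\frac{D_3\,u}{2bD},\qquad V_r^\pi=\frac{D_3}4-\frac{D_3(u+\tau w)}{8bD}. \tag{3}
$$
Action 2 is strictly feasible. The unique saddle point is $u=w=v=0$, that is, $x^\star=(1-\alpha,\alpha,0)$ and $\lambda^\star=1/4$. Action 1 violates the constraint, and action 3 is slightly suboptimal.

By (3),
$$
L=V^\star-c_0\Psi,\qquad \Psi:=\frac{uv+\beta w}{D},\qquad c_0:=\frac{D_3\sqrt{2\kappa}}{2b^2}.
$$
The map $x\mapsto(u,w)$ multiplies distances by $b/\sqrt2$. Its image is an equilateral triangle of side $b$, with its base on $w=0$ and its left corner at $(-h,0)$. That corner is action 1.

The domain $Z$ of $(u,w,v)$ is this triangle times an interval $[v_{\min},v_{\max}]$. We have
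$$
h\le1/128,\qquad v_{\max}\ge4\sqrt2\,h,\qquad v_{\min}\le-v_{\max}.
$$
In these coordinates, (2) is a projected step on $Z$ along $(-\partial_u\Psi,-\partial_w\Psi,\partial_v\Psi)$. All three coordinates have the same stepsize $\eta_nc_0b^2/2$. We call the corresponding projected flow *the flow*. After multiplication by $D^2$, its vector field is
$$
\dot u=-(1+w)v+\beta w,\qquad \dot w=uv-\beta(1+u),\qquad \dot v=uD. \tag{4}
$$

### 3.2 The attracting cycle

When $\beta=0$, the policy swings like a pendulum along a circle centered at $(0,-1)$. When $\beta>0$, the circle shrinks slowly, and the base of the triangle pushes it outward again at the end of a swing. The next lemma gives the net effect exactly.

Let $q:=\sqrt{u^2+(1+w)^2-1}$. The circle through $(u,w)$ meets the base at $(\pm q,0)$.

**Lemma 2 (Amplitude growth).** *There is a continuous function $W(u,w,v)$ with the following properties on the region $w\ge0$, $q<1$.*

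1. *If $u\le0$, then $W\le\frac12v^2+\frac12q^2-\frac13q^3$, with equality when $w=0$.*
2. *Consider a solution of (4), constrained only by $w\ge0$, that touches the base only at points with $u<0$. Along it, $W$ is nondecreasing. If $\beta>0$, then $W$ is strictly increasing while $w>0$.*

So a swing that starts at rest in the left corner returns there with energy to spare. The corner absorbs the excess, and the same swing begins again.

Let $\varrho$ be the distance from $(u,w)$ to the left corner, and define the relatively open set
$$
\mathcal F:=\big\{(u,w,v)\in Z:\ v>0,\ \ v^2>8h\min\{\varrho,2h\}\big\}.
$$
Every policy paired with a multiplier $\lambda\le1/20$ lies in $\mathcal F$, because then $v>4h$.

**Proposition 3 (Limit cycle).** *For all sufficiently small $\beta>0$, the flow has a periodic orbit $\Gamma$ with the following properties.*

1. *The orbit spends a positive time at the left corner with $v>0$, and a positive time in $\{w>0\}$. It satisfies $|v|\le2h$ and never meets $\{u=w=0\}$.*
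2. *The time average of $[-u/D]_+$ over $\Gamma$ exceeds $h/4$.*
3. *Solutions that start in a compact subset of $\mathcal F$ lie on $\Gamma$ after a uniformly bounded time.*

Both results are proved in Appendix B.

### 3.3 Policy non-convergence

Write $\operatorname{Avg}_N[a_n]:=\sum_{n<N}\eta_na_n/\sum_{n<N}\eta_n$. For a constant stepsize this is the ordinary average.

**Theorem 4 (Cycling of policy gradient primal-dual methods).** *Fix $\gamma\in(0,1)$, $\kappa>0$ and $\lambda_{\max}\ge1/2$, and take the instance above with $\tau$ sufficiently small. There are $\delta,c,C>0$ for which the following holds. Run (2) from any policy and any $\lambda_0\le1/20$, with deterministic stepsizes $\eta_n\le\delta$, $\sum_n\eta_n=\infty$, and corrections $\|e_n\|\le\delta$. Then:*

*(a) Last iterate:*
$$\limsup_{n}\,\big(-V_g^{\pi_n}\big)\ \ge\ \tfrac1{64}\min\{1,\kappa^{-1/2}\}.$$

*(b) Every subsequence:*
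$$\liminf_{n}\,\max\{V^\star-V_r^{\pi_n},\,-V_g^{\pi_n}\}\ \ge\ c.$$

*(c) Averages:*
$$\liminf_{N}\operatorname{Avg}_N\big[[-V_g^{\pi_n}]_+\big]\ \ge\ \tfrac1{256}\min\{1,\kappa^{-1/2}\},$$
$$\liminf_{N}\operatorname{Avg}_N\big[V^\star-V_r^{\pi_n}-\tfrac14V_g^{\pi_n}\big]\ \ge\ c .$$

*If martingale differences $\xi_n$ are added to $e_n$, the conclusions hold with probability at least $1-C\sum_n\eta_n^2\,\mathbb E\|\xi_n\|^2$.*

The proof is in Appendix B.4. The second bound in (c) shows that the mixture of past policies cannot be both nearly optimal and nearly feasible. The failure is therefore more severe than the familiar oscillation of unstabilized methods, whose averages still converge [16].

The cycle is robust. A small change in the rewards, utilities or transitions is a small correction $e_n$, so the iterates keep following the cycle on all nearby instances.

The instance satisfies the hypotheses of [4, Theorem 6], so OPG-PD converges linearly on it. The gradient (1) differs from the OPG-PD direction only by a scalar, and that scalar varies over all policies by a factor $D_3/D_1\le1+0.35\gamma$. Thus an arbitrarily slight modulation of the primal stepsize destroys convergence once the stepsize is small.

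## 4 Policy Last-Iterate Cycling: Ratio Games

A ratio game has payoff
$$
V(x,y)=\frac{x^\top Ry}{x^\top Sy},
$$
where $x$ and $y$ range over simplices, $R$ has entries in $[-1,1]$, and $S$ has entries in $[\zeta,1]$ for some $\zeta>0$. The player $x$ minimizes. This is a zero-sum stochastic game with one state and stopping probabilities $S$. Its duality gap is $\max_{y'}V(x,y')-\min_{x'}V(x',y)$.

The Lagrangian of Section 3 defines a $3\times2$ ratio game. Theorem 4 therefore settles the case of small stepsizes. Two more actions take care of all remaining stepsizes.

**Theorem 5 (No constant stepsize works).** *For every $\zeta\in(0,1)$, there are a $5\times2$ ratio game with a unique equilibrium and a constant $c>0$ with the following property. For every $\eta>0$, the extragradient method with stepsize $\eta$ for both players has a nonempty relatively open set of initial points from which the duality gap is at least $c$ at every iteration. The same holds for the optimistic gradient method.*

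This answers Open Problem 1 of [7]. The same construction limits what unequal stepsizes can achieve.

**Corollary 6 (Separation is necessary).** *For every $\zeta\in(0,1)$ and $\kappa'>0$, there is a $3\times2$ ratio game with the following property. Run gradient descent-ascent, the extragradient method or the optimistic gradient method with sufficiently small constant stepsizes in the ratio $\eta_y/\eta_x=\kappa'$. Start from any $x_0$ and from $y_0=(1,0)$. Then*
$$
\liminf_{N}\frac1N\sum_{n<N}\Big(\max_yV(x_n,y)-\min_x\max_yV(x,y)\Big)\ \ge\ \frac{\min\{1,\kappa'^{-1/2}\}}{1024}.
$$

The left side is the quantity controlled in [7]. Making it at most $\varepsilon$ on all games requires $\eta_y/\eta_x=\Omega(\varepsilon^{-2})$. Exchanging the players shows that no ratio gives such a guarantee to both of them. The proofs are in Appendix C.

## 5 Policy Last-Iterate Convergence: Fast Multiplier

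The lower bound in Theorem 4(a) decreases only when the multiplier is faster than the policy. In that regime the last iterate does approach the optimum, without optimism or regularization.

**Theorem 7 (Separation is sufficient).** *Let Assumption 1 hold and let $\lambda_{\max}\ge\lambda^\star+1$. Run (2) with $\kappa\ge1$, a constant stepsize $\eta\le\kappa^{-3/2}$, and $\|e_n\|\le C_0\kappa^{-1/2}$. Then*
$$
\max\{V^\star-V_r^{\pi_n},\,-V_g^{\pi_n}\}\le C\kappa^{-1/6}\qquad\text{for all } n\ge C\kappa^{1/6}/\eta ,
$$
*where $C$ depends only on $|\mathcal S|$, $|\mathcal A|$, $\gamma$, $\rho_{\min}$, $\lambda_{\max}$ and $C_0$.*

The extragradient and optimistic gradient methods satisfy the hypothesis on $e_n$. The proof, in Appendix D, combines the Moreau envelope analysis of two-time-scale methods [17, 7] with hidden convexity [18]. We include it to show that the polynomial separation required by Theorem 4 is also enough.

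## 6 Concluding Remarks

On a single time scale, projected policy gradient has no general convergence guarantee in constrained MDPs or zero-sum stochastic games, even with optimism. Dividing out the visitation weight, as in [4], changes whether the method converges at all.

Three points remain open.

1. Our cycle uses the boundary of the simplex, so it does not decide the case of softmax parametrization.
2. The exponents $1/2$ and $1/6$ in Theorems 4 and 7 do not match.
3. The thresholds on $\tau$ and $\delta$ come from continuity arguments, and we have not estimated them.

---

# Supplementary Materials

## A More Comparisons and Additional Related Works

**Last-iterate methods for constrained MDPs.** Work after [4] has improved rates and added general parametrizations and exploration [19, 20, 21]. These methods use regularized natural gradients. The augmented Lagrangian method of [22] uses an inner loop. None of them is a small-step instance of (2) with a fixed ratio $\kappa$, so they are consistent with Theorem 4.

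**Optimism and cycling in games.** Optimistic gradient methods converge linearly in bilinear games over polytopes [23], which covers $\gamma=0$. Theorem 4 shows that this fails for every $\gamma>0$. Results under a weak Minty condition [24] need stepsizes that are bounded away from zero, and Theorem 5 rules out all stepsizes for the two classical methods. Cycles of plain gradient descent-ascent in hidden bilinear games appear in [25]. Those orbits are conservative, whereas ours attracts an open set and survives the damping that optimism provides.

## B Proofs in Section 3

Throughout, $a:=1+w$. In Appendices B.1 and B.2, time is the time of (4) unless stated otherwise.

### B.1 Proof of Lemma 2

Under the constraint $w\ge0$, the equations are
$$
\dot u=-av+\beta w,\qquad \dot a=uv-\beta(1+u)+\ell,\qquad \dot v=uD,
$$
where the reaction $\ell\ge0$ vanishes unless $w=0$. Define
$$
E=\tfrac12(u^2+a^2)=\tfrac12(1+q^2),\qquad \vartheta=\arctan(u/a),\qquad H=\tfrac12(u^2+v^2)+E\vartheta-\tfrac12ua .
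$$
Substitution gives
$$
\dot E=\ell-\beta D. \tag{5}
$$
Since $d(E\vartheta-\frac12ua)=\vartheta\,dE-u\,da$ and
$$
u\dot u+v\dot v-u\dot a=\beta uD-u\ell=-u\dot E,
$$
we obtain
$$
\dot H=(\vartheta-u)\,\dot E. \tag{6}
$$

Let $\Xi:=\frac13q^3+\frac12q-E\arctan q$. It is a function of $E$ alone, with $d\Xi/dE=q-\arctan q$. Set $W:=H-\Xi$.

*Part 1.* At the left endpoint $(-q,0)$ of a circle we have $\vartheta=-\arctan q$. Hence $W=\frac12v^2+\frac12q^2-\frac13q^3$ there. Along the circle, with $v$ fixed, $du/d\vartheta=a$ and $da/d\vartheta=-u$. Therefore $\partial W/\partial\vartheta=uD$, which is nonpositive for $u\le0$.

*Part 2.* By (5) and (6),
$$
\dot W=m\,(\beta D-\ell),\qquad m:=(u-\vartheta)-(-q+\arctan q).
$$
The quantity $m$ is the increase of $u-\vartheta$ along the circle from its left endpoint to the current point. Since $d(u-\vartheta)/d\vartheta=w$, we have $m\ge0$, and $m>0$ when $w>0$. At a left endpoint $m=0$. The hypothesis on contacts thus gives $m\ell=0$, so $\dot W=\beta mD$. ∎

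### B.2 Proof of Proposition 3

**Step 1: From $\mathcal F$ to the point $z^\bullet:=(-h,0,0)$.** Reactions of the triangle do not increase the distance to its corner. In the triangle, $u+h\ge\varrho/2$. Hence, while $v\ge0$,
$$
\frac{d}{dt}\frac{\varrho^2}2\ \le\ -v\,(u+h+hw)-\beta(1-h)w\ \le\ -\frac{v\varrho}2 .
$$
So $\dot\varrho\le-v/2$ until the corner is reached, and the policy then stays there as long as $v\ge0$.

While $v>0$ we also have $\dot v\ge\min\{0,uD\}$. If $u<0$, then $\varrho<2h$ and $|u|D\le2h$. Before the corner is reached, this gives
$$
\frac{d}{dt}v^2\ \ge\ -4hv\,\mathbf 1\{\varrho<2h\}\ \ge\ 8h\,\dot\varrho\,\mathbf 1\{\varrho<2h\}.
$$
Thus $v^2-8h\min\{\varrho,2h\}$ does not decrease. If its initial value is $k^2>0$, then $v\ge k$ until the corner is reached, which takes time at most $2b/k$. At the corner $\dot v=-h(1-h)$, so the solution arrives at $z^\bullet$. The total time is bounded on compact subsets of $\mathcal F$.

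**Step 2: The swing for $\beta=0$.** Consider the flow from $z^\bullet$ in the auxiliary box
$$
Z'=[-2h,2h]\times[0,h]\times[-2h,2h].
$$
For $\beta=0$, the unconstrained solution has $q\equiv h$ and
$$
\dot\vartheta=-v,\qquad \dot v=uD=U'(\vartheta),\qquad U(\vartheta):=\tfrac12u^2+\int_0^\vartheta u^2\,d\vartheta' .
$$
This is motion in a potential well, started at rest at $\vartheta=-\arctan h$. The integral term is odd and increasing, so $U(\arctan h)>U(-\arctan h)$. The right turning point therefore lies strictly above the base.

The solution is periodic, with some period $T_0$, and it touches the boundary of $Z'$ only at $z^\bullet$. It is thus the solution of the projected flow in $Z'$.

We record two estimates. The integral term has absolute value at most $h^3/3$, so $v$ ranges over $[-\bar v,\bar v]$ with $0.99h\le\bar v<h$. Also $\ddot\vartheta=-uD$ with $uD/\vartheta\ge0.9$, so Sturm comparison gives $T_0\le2\pi/\sqrt{0.9}<6.7$.

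**Step 3: The swing for small $\beta>0$.** Fix $t_0\in(0,0.01]$ such that the solution of Step 2 has $u\le-h/2$ on $[0,t_0]$ and on $[T_0-t_0,T_0+t_0]$. By Lemma 1, for small $\beta$ the solution in $Z'$ has the following properties on $[0,T_0+t_0]$:

- It touches no face of $Z'$ other than $w=0$.
- It has $u<0$ on the two end intervals.
- It has $w>0$ and $u>-h$ on $[t_0,T_0-t_0]$.
- It has $v(T_0-t_0)>0>v(T_0+t_0)$, and the range of $v$ on $[0,T_0-t_0]$ has length at least $1.9h$.

Lemma 2 therefore applies, and
$$
W(t)>W(0)=\tfrac12h^2-\tfrac13h^3\qquad\text{for } t\ge T_0-t_0. \tag{7}
$$

On both end intervals $\dot v<0$. On $(0,t_0]$ this gives $v<0$, hence $\dot u>0$ and $u>-h$. On the last interval it gives a unique zero $T_1$ of $v$. Let $T$ be the first time in $(0,T_1]$ at which $u=-h$, or let $T=T_1$ if there is none. Then $T>T_0-t_0$.

On $[0,T]$ we have $q\le h$. Indeed, by (5), $q$ can increase only on the base, and there $q=|u|\le h$.

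If $T=T_1$, then $v(T)=0$ and $u(T)<0$. Part 1 of Lemma 2 then gives $W(T)\le\frac12h^2-\frac13h^3$, contradicting (7). Hence $T<T_1$, which means $u(T)=-h$ and $v(T)>0$. Since $q(T)\le h$, we also get $w(T)=0$.

**Step 4: Closing the orbit.** On the set $\{w\ge0,\ q\le h\}$ we have $w\le h(h-|u|)$, so this set lies in the triangle. Also $[-2h,2h]\subset[v_{\min},v_{\max}]$. The path on $[0,T]$ is therefore a solution of the flow in $Z$.

It ends at the corner with $v>0$, and Step 1 returns it to $z^\bullet$. This defines $\Gamma$ and proves parts 1 and 3.

For part 2, note that $v(T)\le2t_0\cdot2h$, so the stay at the corner lasts less than $0.05$. In the time of (4), the period is below $6.76$. On $\Gamma$ we have $D^2<1.02$, so the period of the original flow is below $6.9$. In the original time $\dot v=u/D$. The integral of $[-u/D]_+$ over a period is thus the total decrease of $v$, which is at least $1.9h$. Finally, $1.9/6.9>1/4$. ∎

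### B.3 From the flow to the iterates

This step is an instance of the ODE method [26]. Let $F$ now denote the field $(-\partial_u\Psi,-\partial_w\Psi,\partial_v\Psi)$. Up to constant factors in the stepsizes and corrections, (2) reads
$$
z_{n+1}=\mathcal P_Z\big(z_n+\eta_n(F(z_n)+e_n+\xi_n)\big).
$$
Fix a point $z^\circ\in\Gamma$ at the corner with $v>0$. It belongs to $\mathcal F$.

**Lemma 8 (Tracking).** *Let $K\subset\mathcal F$ be compact and let $\omega>0$. There are $\delta,C>0$ and a closed relative ball $\mathcal B$ around $z^\circ$ with the following property. Suppose $z_0\in K\cup\mathcal B$, $\eta_n\le\delta$, $\sum_n\eta_n=\infty$ and $\|e_n\|\le\delta$. Then, with probability at least $1-C\sum_n\eta_n^2\mathbb E\|\xi_n\|^2$:*

1. *All but finitely many iterates lie within $\omega$ of $\Gamma$, and all of them do if $z_0\in\mathcal B$.*
2. *Each point of $\Gamma$ is within $\omega$ of infinitely many iterates.*
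3. *For every 1-Lipschitz $\varphi$, the limit points of $\operatorname{Avg}_N[\varphi(z_n)]$ lie within $\omega$ of the time average of $\varphi$ over $\Gamma$.*

*Proof.* Let $T_\Gamma$ be the period. By Proposition 3 and Lemma 1, we can choose $\mathcal B\subset\mathcal F$ so that solutions from $\mathcal B$ stay within $\omega/2$ of $\Gamma$ forever.

Choose $\theta$ so large that every solution from $K\cup\mathcal B$ has two properties. It traverses all of $\Gamma$ by time $\theta$. Its averages of 1-Lipschitz functions over $[0,t]$, for $t\ge\theta$, are within $\omega/2$ of the averages over $\Gamma$.

We divide the iterations into blocks. When a block starts at an iterate in $K\cup\mathcal B$, let $\bar z$ be the solution from that iterate. It passes through $z^\circ$ at some first time $t^*\in[\theta,\theta+T_\Gamma]$. The block ends when the sum $t_n$ of its stepsizes first reaches $t^*$. Put $d_n=z_n-\bar z(t_n)$. If a block would start outside $K\cup\mathcal B$, put $d_n=0$ from then on. We show below that this does not occur on the good event.

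Write $G_n=F(z_n)+e_n+\xi_n$ and $z_{n+1}=z_n+\eta_nG_n-\nu_n$, with $\nu_n\in N_Z(z_{n+1})$. Both $\|\nu_n\|$ and $\|z_{n+1}-z_n\|$ are at most $\eta_n\|G_n\|$. Write also $\dot{\bar z}=F(\bar z)-\bar\nu$, with $\bar\nu\in N_Z(\bar z)$ bounded. Below, $C'$ denotes constants of the instance. The definition of the normal cone gives
$$
-\langle d_n,\nu_n\rangle\le\langle z_{n+1}-z_n,\nu_n\rangle\le\eta_n^2\|G_n\|^2,
$$
$$
\langle d_n,\bar\nu(t)\rangle\le\langle\bar z(t)-\bar z(t_n),\bar\nu(t)\rangle\le C'\eta_n\qquad\text{for a.e. } t\in[t_n,t_{n+1}].
$$
Expanding the square and using that $F$ is Lipschitz, we get
$$
\|d_{n+1}\|^2\le(1+C'\eta_n)\|d_n\|^2+C'\eta_n\delta+C'\eta_n^2\|\xi_n\|^2+2\eta_n\langle d_n,\xi_n\rangle .
$$

The sums $\sum_{n<N}\eta_n\langle d_n,\xi_n\rangle$, taken across all blocks, form a martingale. Consider the event that they all lie in $[-\delta,\delta]$ and that $\sum_n\eta_n^2\|\xi_n\|^2\le\delta$. By the Doob and Markov inequalities, this event fails with probability at most $C'\delta^{-2}\sum_n\eta_n^2\mathbb E\|\xi_n\|^2$.

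On this event, Grönwall's inequality gives $\|d_n\|^2\le C''\delta$ throughout each block, where $C''$ depends on $\theta$ but not on $\delta$. For small $\delta$, each block therefore ends in $\mathcal B$, and the construction continues indefinitely. Within each block the iterates are arbitrarily close to $\bar z$. The three claims follow from the choice of $\mathcal B$ and $\theta$. ∎

### B.4 Proof of Theorem 4

Choose $\tau$ so that Proposition 3 holds. The allowed initial points form a compact subset $K$ of $\mathcal F$. By Lemma 8 with $\omega$ small, it suffices to check strict versions of the claims on $\Gamma$.

(a) At the corner, (3) gives $-V_g^\pi=D_3\alpha/(2D_1)>\alpha/2$.

(b) The continuous function $\max\{V^\star-V_r^\pi,-V_g^\pi\}$ is positive except at $u=w=0$. The compact set $\Gamma$ avoids this policy.

(c) By (3) and part 2 of Proposition 3, the average of $[-V_g^\pi]_+$ over $\Gamma$ exceeds $h/(8b)=\alpha/8$. Moreover,
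$$
V^\star-V_r^\pi-\tfrac14V_g^\pi=\frac{D_3\tau w}{8bD},
$$
which is nonnegative and has a positive average over $\Gamma$. ∎

## C Proofs in Section 4

Take the instance of Section 3 with $\gamma=1-\zeta$ and $\lambda_{\max}=1/2$. Set $S_i=1-\gamma p_i=D_i/D_3$, which lies in $[\max\{\zeta,1/2\},1]$. Define
$$
S_{ij}=S_i,\qquad R_{i1}=-\frac{r_i}2,\qquad R_{i2}=-\frac{r_i+g_i/2}2 .
$$
With $\lambda=y_2/2$, the payoff is $V(x,y)=-L(x,\lambda)$, where
$$
L=\frac{\sum_ix_i(r_i+\lambda g_i)}{2\langle x,S\rangle},\qquad \frac{\partial L}{\partial x_i}=\frac{r_i+\lambda g_i-2LS_i}{2\langle x,S\rangle}. \tag{8}
$$
A projected step of size $\eta_y$ for $y$ is a projected step of size $\eta_y/8$ for $\lambda$. The ratio $\kappa'$ thus corresponds to $\kappa=\kappa'/8$.

### C.1 Proof of Corollary 6

By (3), $\max_\lambda(V^\star-L(x,\lambda))\ge|V_g^\pi|/4$. Apply the first bound of Theorem 4(c) with $\kappa=\kappa'/8$. ∎

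### C.2 Proof of Theorem 5

Take $\kappa=1/8$. On $\Gamma$ we have $|v|\le2h$, so $|\lambda-\frac14|\le2\sqrt2/32<0.09$.

Apply Lemma 8 to the $3\times2$ game with a small $\omega$. We obtain $\eta_0>0$ and a ball $\mathcal B$ such that, for $\eta\le\eta_0$, both methods have two properties:

- One iteration from $z^\circ$ ends in the relative interior of $\mathcal B$.
- From $\mathcal B$, all iterates and half-steps stay in a compact set that excludes the equilibrium and on which $|\lambda-\frac14|\le\frac1{10}$.

Now add two rows, with a large parameter $M$:
$$
S_4=S_5=1,\qquad (r_4,g_4)=\Big(\frac M8,\,-M\Big),\qquad (r_5,g_5)=\Big(-\frac{3M}8,\,M\Big).
$$
Formula (8) remains valid. Below, $O(1)$ denotes a bound independent of $M$.

*Uniqueness.* The number $r_i+g_i/4-2V^\star S_i$ is zero for $i=1,2$ and negative for $i=3,4,5$. So $(x^\star,1/4)$ is still an equilibrium, and every best response to $\lambda=1/4$ is supported on $\{1,2\}$. By interchangeability, every equilibrium is an equilibrium of the $3\times2$ game. It is therefore unique, and the duality gap is continuous and positive everywhere else.

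*Stepsizes $\eta\le\eta_0$.* Suppose $x$ is supported on the old rows and $|\lambda-\frac14|\le\frac1{10}$. The numerators in (8) are $O(1)$ for the old rows and at most $-M/40+O(1)$ for the new rows. For large $M$, each new partial derivative is strictly smaller than each old one.

Projection onto a simplex subtracts a threshold and takes positive parts. For a step from the old face, the threshold is at least $\eta$ times the smallest old partial derivative. Such a step therefore stays on the old face and coincides with the step in the $3\times2$ game.

The inequalities are strict. Hence from a sufficiently small neighborhood of $z^\circ$ in the larger game, the first half-step and the first full step both land on the old face, and the latter lands in $\mathcal B$. From then on the method runs in the $3\times2$ game and stays away from the equilibrium.

*Stepsizes $\eta\ge\eta_0$.* Consider the four profiles in which $x$ is row 4 or row 5 and $\lambda\in\{0,\frac12\}$. At each of them $\langle x,S\rangle=1$ and $2L\le M/8$.

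Call row 4 *favored* when $\lambda=0$, and row 5 when $\lambda=\frac12$. The numerators in (8) are:

- $M/8-2L$ for the favored row;
- $-3M/8-2L$ for the other new row;
- at most $M/16-2L+O(1)$ for the old rows, since $S_i\ge1/2$.

For large $M$, the favored partial derivative exceeds all others by more than $2/\eta_0$. Also $\partial L/\partial\lambda$ equals $-M/2$ at row 4 and $M/2$ at row 5.

Consequently, a projected step that uses the gradient at or near one of these profiles lands, from any base point, on the next profile in the cycle
$$
(4,0)\to(4,\tfrac12)\to(5,\tfrac12)\to(5,0)\to(4,0).
$$
Started near one of these profiles, both methods move among the four profiles forever. None of them is an equilibrium.

In both ranges of $\eta$, the iterates remain in a fixed compact set that excludes the equilibrium. The duality gap is bounded below on that set. Finally, divide $R$ by $M$ to bring its entries into $[-1,1]$. This only rescales the stepsizes and the gap. ∎

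## D Proofs in Section 5

Here $C$ denotes constants with the dependence allowed in Theorem 7. The gradient $\nabla_\pi L$ is bounded and $\ell$-Lipschitz in $\pi$, uniformly over $\Lambda$, for some such constant $\ell\ge1$ [11]. Define
$$
\mathcal G(\pi):=V^\star-\min_{\lambda\in\Lambda}L(\pi,\lambda).
$$
This function is Lipschitz and nonnegative, it vanishes at $\pi^\star$, and it is convex in the occupancy measure. Taking $\lambda=0$ and $\lambda=\lambda^\star+1$ shows that $\mathcal G(\pi)\ge\max\{V^\star-V_r^\pi,-V_g^\pi\}$. It therefore suffices to bound $\mathcal G(\pi_n)$.

**The envelope.** Set $\mu=\ell\kappa^{1/6}$ and
$$
\mathcal G_\mu(\pi):=\min_{\pi'\in\Pi}\big\{\mathcal G(\pi')+\mu\|\pi'-\pi\|^2\big\},
$$
with minimizer $\hat\pi$. Lipschitz continuity gives $\|\hat\pi-\pi\|\le C/\mu$, and hence
$$
\mathcal G(\pi)-C/\mu\ \le\ \mathcal G(\hat\pi)\ \le\ \mathcal G_\mu(\pi)\ \le\ \mathcal G(\pi). \tag{9}
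$$

Let $\pi_t'$ be the policy whose occupancy measure mixes those of $\hat\pi$ and $\pi^\star$ with weights $1-t$ and $t$. Every visitation distribution is at least $(1-\gamma)\rho_{\min}$ in each state, so $\|\pi_t'-\hat\pi\|\le Ct$. Convexity gives $\mathcal G(\pi_t')\le(1-t)\mathcal G(\hat\pi)$. Comparing $\hat\pi$ with $\pi_t'$ as $t\to0$ yields
$$
\mathcal G(\hat\pi)\le C\mu\|\pi-\hat\pi\|. \tag{10}
$$

**One step.** Let $\mathrm{reg}_n:=L(\pi_n,\lambda_n)-\min_{\lambda\in\Lambda}L(\pi_n,\lambda)$. By smoothness and the definition of $\hat\pi_n$,
$$
\begin{aligned}
\langle\pi_n-\hat\pi_n,\nabla_\pi L(\pi_n,\lambda_n)\rangle
&\le\mathrm{reg}_n+\mathcal G(\hat\pi_n)-\mathcal G(\pi_n)+\tfrac\ell2\|\pi_n-\hat\pi_n\|^2\\
&\le\mathrm{reg}_n-\tfrac\mu2\|\pi_n-\hat\pi_n\|^2 .
\end{aligned}
$$
Use $\hat\pi_n$ as a candidate in the definition of $\mathcal G_\mu(\pi_{n+1})$. Non-expansiveness of the projection, together with (9) and (10), gives
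$$
\mathcal G_\mu(\pi_{n+1})\le\mathcal G_\mu(\pi_n)+2\mu\eta\,\mathrm{reg}_n-\frac\eta C\big[\mathcal G(\pi_n)-C/\mu\big]_+^2+C\mu\eta\kappa^{-1/2}. \tag{11}
$$

**One window.** Divide the iterations into windows of $\lceil\kappa^{-1/2}/\eta\rceil$ steps. The stepsizes in a window sum to some $B\in[\kappa^{-1/2},2\kappa^{-1/2}]$, and the policy moves by at most $CB$ during the window.

Let $\bar\lambda$ be a best response to the first policy of the window. Then $\mathrm{reg}_n\le(\lambda_n-\bar\lambda)V_g^{\pi_n}+CB$. Telescoping $(\lambda_n-\bar\lambda)^2$ over the window gives
$$
\eta\sum_n\mathrm{reg}_n\le C\big(\kappa^{-1}+B\kappa\eta+B\kappa^{-1/2}+B^2\big)\le CB^2 .
$$
Let $Y_k$ be the value of $\mathcal G_\mu$ at the start of window $k$. Summing (11) over that window,
$$
Y_{k+1}\le Y_k-\frac BC\big[Y_k-C\kappa^{-1/6}\big]_+^2+CB\kappa^{-1/3}.
$$

**Conclusion.** For a large enough constant $C_1$, there are two cases.

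- If $Y_k\ge C_1\kappa^{-1/6}$, then $Y_{k+1}\le Y_k-BY_k^2/C_1$. So $1/Y_k$ increases by at least $B/C_1$.
- Otherwise, $Y_{k+1}\le(C_1+2C)\kappa^{-1/6}$.

Hence $Y_k$ falls below $C_1\kappa^{-1/6}$ within $\lceil\kappa^{1/6}/B\rceil$ windows, and it never again exceeds $(C_1+2C)\kappa^{-1/6}$. By (9) and the bound on movement within a window, $\mathcal G(\pi_n)\le C\kappa^{-1/6}$ for all $n\ge C\kappa^{1/6}/\eta$. ∎
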